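\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\tG}{\tilde{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\maH}{\mathcal{H}}
\newcommand{\maF}{\mathcal{F}}
\newcommand{\maL}{\mathcal{L}}
\newcommand{\desc}[1]{\underline{#1}}

\title[The index formula for families of projective operators]{A short proof of the index formula for families of projective operators}
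\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact Lie group $G$, a central extension $\tG$ of $G$ by a finite group $\Gamma$, and a principal $G$-bundle $P$ over the total space of a compact fibration. Baldare computed the distributional index of a family of $\tG$-transversally elliptic operators on $P$ by means of the Berline--Paradan--Vergne formula for families. We derive his theorem, in full generality, from the ordinary Atiyah--Singer theorem for elliptic families. The two sides of the formula have the same Fourier coefficients, and the sum over $\Gamma$ in the formula comes from the projection onto $\Gamma$-invariant vectors. This extends an argument given by Paradan for a single operator and trivial $\Gamma$. The convergence of the series defining the index and the description of its support come out of the proof. We also recover the index formulae for families of projective operators and of transversally elliptic Dirac operators.
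\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{B}. That theorem has its origin in the work of Mathai, Melrose and Singer, who attached a rational index to an elliptic projective operator and computed it in cohomology \cite{MMS1}. In \cite{MMS2} they lifted such an operator to an $SU(N)$-transversally elliptic operator on a principal $PU(N)$-bundle, and read off the rational index from the distributional index of the lift. Paradan \cite{P} then determined the whole distributional index, for any principal bundle $P\to M$ with compact structure group $G$ and any central extension
\[
1\longrightarrow\Gamma\longrightarrow\tG\stackrel{\zeta}{\longrightarrow}G\longrightarrow1
\]
with $\Gamma$ finite. Baldare extended this computation to families of operators along a compact fibration $M\to B$. Writing $n=\dim M-\dim B$, his result is the following.

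\begin{thm*}[Baldare \cite{B}]
For every $\sigma\in K_{\tG}(T_G(P|B))$,
\[
\Ind^{P|B}_{-\infty}(\sigma)=\sum_{\gamma\in\Gamma}T_\gamma(\sigma)\ast\delta_\gamma,
\]
with
\[
T_\gamma(\sigma)=(2i\pi)^{-n}\exp_*\Big(\int_{T(M|B)|B}\Ch_\gamma(\sigma)\wedge\hat A(T(M|B))^2\wedge e^\Theta\Big).
\]
In this formula $\Theta$ is the curvature of $P\to M$, and $\Ch_\gamma(\sigma)$ is the twisted Chern character of Definition \ref{def:chern}.
\end{thm*}

The proof in \cite{B} starts from the Berline--Paradan--Vergne formula \cite{BV,PV}, in the version for families established in \cite{B1,B2}. That formula covers arbitrary compact group actions and is expressed in equivariant cohomology with generalized coefficients. To specialize it, one localizes the support of the index, splits a generalized equivariant form and integrates one factor over the Lie algebra, and returns to the group by the descent method of Duflo and Vergne \cite{DV}.

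We use none of these results. The only index theorem in our proof is the Atiyah--Singer formula for elliptic families \cite{AS4}, without group action. It is the case $\tG=\{1\}$ of the statement, so every proof has to cite or reprove it. The argument has three steps.
\begin{enumerate}
\item Twist the operators by a representation $V$ and restrict them to invariant sections. The result is an elliptic family on $M\to B$ (Proposition \ref{prop:descent}).
\item The Chern character of its symbol is $|\Gamma|^{-1}\sum_\gamma\Ch_\gamma(\sigma)\wedge\chi_V(\gamma e^\Theta)$, because $|\Gamma|^{-1}\sum_\gamma\gamma$ projects onto the $\Gamma$-invariant vectors (Proposition \ref{prop:chern}).
\item The Atiyah--Singer formula now says that the two sides of the theorem have the same Fourier coefficients, so they are equal (Lemma \ref{lem:fourier}).
\end{enumerate}
We do not have to know in advance that the index is a distribution, or that it is supported in $\Gamma$. The assumptions of \cite{B} that $G$ is connected and $B$ oriented are not needed.

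The idea of testing the index on characters is not ours. The closest earlier work is \cite[Section 4]{P}, where Paradan treats in this way the case in which $B$ is a point and $\Gamma$ is trivial; for nontrivial $\Gamma$ he appeals to the Berline--Paradan--Vergne formula. Before that, Yamashita \cite{Y} had used characters to study the projective Dirac operator. Step (1) is Atiyah's free action property \cite[Theorem 3.1]{A}, extended to families in \cite{B1}, and we include a direct proof. The average in step (2) is the simplest instance of the sum over isotropy elements in Kawasaki's index formula for orbifolds \cite{K}, see also \cite{V}. Our contribution is the observation that, with this step, Paradan's argument proves the whole theorem: for every $\Gamma$, every symbol and every base.

Section \ref{sec:prelim} contains two standard lemmas, on characters and on connections. In Section \ref{sec:index} we define the distributional index and carry out step (1). The theorem is proved in Section \ref{sec:main}. Sections \ref{sec:proj} and \ref{sec:dirac} recover the two applications given in \cite{B}. Projective families in the sense of \cite{MMS3}, which are twisted by a class on the base, are a different subject and are not considered here.

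\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a compact Lie group, $\tG$ is an extension as above, and $\g$ is their common Lie algebra. On a $G$-manifold, $\tG$ acts through $\zeta$. Representations are complex and finite dimensional, and cohomology has complex coefficients.

\subsection{Fourier series of invariant distributions}

We give $\tG$ the Haar measure $dg$ that corresponds locally, through $\zeta$, to the probability Haar measure of $G$. Its total mass is $|\Gamma|$. A function $f$ defines a distribution by $\langle f,\varphi\rangle=\int_{\tG}f\varphi\,dg$. We write $\chi_V$ for the character of a representation $V$, and $\Irr(\tG)$ for the set of classes of irreducible representations. If $\varphi$ is a function on $\tG$ or on $\g$, then $\bar\varphi$ denotes its mean under the adjoint action.

\begin{lem}\label{lem:fourier}
Let $D$ be an $Ad$-invariant distribution on $\tG$ with values in a finite dimensional vector space. Then
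\[
D=\frac1{|\Gamma|}\sum_{V\in\Irr(\tG)}\langle D,\chi_{V^*}\rangle\,\chi_V,
\]
and the series converges absolutely on every test function.
\end{lem}

\begin{proof}
Let $\varphi\in C^\infty(\tG)$. By the Peter--Weyl theorem,
\[
\bar\varphi=\frac1{|\Gamma|}\sum_V\langle\chi_V,\varphi\rangle\,\chi_{V^*}
\]
unconditionally in $L^2$. Irreducible characters are eigenfunctions of the Laplacian $\Delta$ of a bi-invariant metric, so applying $\Delta^k$ term by term gives the expansion of $\Delta^k\bar\varphi$. Hence the series converges unconditionally in every Sobolev space, and therefore in $C^\infty(\tG)$. Apply $D$ and use $\langle D,\varphi\rangle=\langle D,\bar\varphi\rangle$.
\end{proof}

\subsection{Equivariant bundles and basic connections}

Let $Q\to Y$ be a principal $G$-bundle. We write the action on the left and set $X_Q(z)=\frac d{dt}\big|_{t=0}e^{-tX}z$ for $X\in\g$. Let $\theta$ be a connection form, so that $\theta(X_Q)=X$, and let $\Theta=d\theta+\frac12[\theta,\theta]$.

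Let $F\to Q$ be a $\tG$-equivariant vector bundle. The group $\Gamma$ acts in each fibre, and
\[
\Pi=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma
\]
projects $F$ onto the $G$-equivariant subbundle $F^\Gamma$ of fixed vectors. We put
\[
\desc F=F^\Gamma/G.
\]
This is a vector bundle on $Y$. Its pull-back to $Q$ is $F^\Gamma$, and its sections are the $\tG$-invariant sections of $F$. An equivariant bundle morphism $\sigma$ induces a morphism $\desc\sigma$. This gives a map $K_{\tG}(Q)\to K(Y)$ of compactly supported $K$-groups.

The moment of a $\tG$-invariant connection $\nabla$ on $F$ is the endomorphism $\mu(X)=\maL(X)-\nabla_{X_Q}$, where $\maL(X)s=\frac d{dt}\big|_{t=0}e^{tX}\cdot s$. We call $\nabla$ \emph{basic} if it is invariant and $\mu=0$. A tensor product of basic connections is basic. The next lemma is classical, compare \cite[Chapter 7]{BGV}.

\begin{lem}\label{lem:basic}\
\begin{enumerate}
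\item If $\nabla$ is invariant, then $\nabla+\mu(\theta)$ is basic. In particular, for a representation $(V,\rho)$ of $\tG$, the connection $d+\rho_*(\theta)$ on $Q\times V$ is basic. Its curvature is $\rho_*(\Theta)$.
\item If $\nabla$ is basic, its restriction to $F^\Gamma$ is the pull-back of a connection on $\desc F$.
\item If $\nabla$ is basic and $\gamma\in\Gamma$, then $\Tr(\gamma e^{\nabla^2})$ is the pull-back of a closed form on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\End(F)$-valued $1$-form $\mu(\theta)$ is invariant and takes the value $\mu(X)$ on $X_Q$. The moment of $d$ on $Q\times V$ is $\rho_*$, and $(d+\rho_*(\theta))^2=\rho_*(\Theta)$.

(2) Since $\nabla$ commutes with $\Gamma$, it preserves $F^\Gamma$. If $s$ is an invariant section, then $\nabla s$ is invariant and $\nabla_{X_Q}s=\maL(X)s=0$. Thus $\nabla s$ is a $1$-form on $Y$ with values in $\desc F$. This defines the required connection, because invariant sections span the fibres of $F^\Gamma$.

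(3) On $F$-valued forms we have $\iota(X_Q)\nabla+\nabla\iota(X_Q)=\maL(X)$, whence $[\iota(X_Q),\nabla^2]=[\maL(X),\nabla]=0$. So the form is horizontal. It is invariant because $\gamma$ is central, and closed by the Bianchi identity because $\gamma$ is parallel.
\end{proof}

We identify forms on $Y$ with their pull-backs to $Q$. For an invariant function $f\in C^\infty(\g)$, let $f(\Theta)$ be the Chern--Weil form obtained by substituting $\Theta$ in the Taylor series of $f$ at $0$. It is a closed form on $Y$ and involves finitely many Taylor coefficients. If $\varphi$ is an invariant function on $\tG$ and $\gamma\in\Gamma$, we write $\varphi(\gamma e^\Theta)$ for the form attached to $f(X)=\varphi(\gamma e^X)$. For example,
\begin{equation}\label{eq:character}
\chi_V(\gamma e^\Theta)=\Tr\big(\rho(\gamma)e^{\rho_*(\Theta)}\big).
\end{equation}

\section{The index of elliptic and transversally elliptic families}\label{sec:index}

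From now on, $M\to B$ is a smooth fibration of closed manifolds with fibres $M_b$ of dimension $n$. We identify the vertical tangent bundle $T(M|B)$ with its dual by a metric, and we orient $T^*M_b$ by $dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$. Pseudodifferential operators are classical, and families are smooth in $b$.

\subsection{The Atiyah--Singer formula for families}

As in \cite{B,P}, characteristic forms carry no factor $2i\pi$. The Chern character of a bundle with connection $\nabla$ is $\Tr(e^{\nabla^2})$, and if $R$ is the curvature of a metric connection on $T(M|B)$, then
\[
\hat A(T(M|B))={\det}^{1/2}\Big(\frac R{e^{R/2}-e^{-R/2}}\Big).
\]
Let $\tau:F^+\to F^-$ be a bundle morphism which is invertible outside a compact set. We say that $\nabla=\nabla^+\oplus\nabla^-$ is \emph{adapted} to $\tau$ if $\nabla^-=\tau\nabla^+\tau^{-1}$ outside a compact set. The compactly supported form $\Str(e^{\nabla^2})$ then represents $\Ch(\tau)$.

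\begin{thm}[Atiyah--Singer {\cite[Theorems 3.1 and 5.1]{AS4}}]\label{thm:AS}
The index bundle $\Ind(L)\in K(B)$ of an elliptic family $L$ on $M\to B$ depends only on the class $\tau\in K(T(M|B))$ of its principal symbol, and
\[
\Ch(\Ind(L))=(2i\pi)^{-n}\int_{T(M|B)|B}\Ch(\tau)\wedge\hat A(T(M|B))^2\in\maH^{ev}_{dR}(B).
\]
\end{thm}

In \cite{AS4} the constant is $(-1)^n$. Our classes are obtained from the topological ones by multiplying the component of degree $2k$ by $(-2i\pi)^k$. As the integral lowers degrees by $2n$, the constant becomes $(2i\pi)^{-n}$.

\subsection{Multiplicities and the distributional index}

Let $q:P\to M$ be a principal $G$-bundle with connection $\theta$ and curvature $\Theta$. Let $T_G(P|B)$ be the bundle of covectors along the fibres of $P\to B$ that vanish on the $G$-orbits. It equals $q^*T(M|B)$, so
\[
T_G(P|B)\longrightarrow T(M|B)
\]
is a principal $G$-bundle. We give it the pull-back of $\theta$.

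Let $E^\pm\to P$ be $\tG$-equivariant bundles, and let
\[
A=\big(A_b:C^\infty(P_b,E^+)\to C^\infty(P_b,E^-)\big)_{b\in B}
\]
be a $\tG$-invariant family of pseudodifferential operators. Denote by $\sigma$ the restriction of its principal symbol $\sigma(A)$ to $T_G(P|B)$. Restricting $A$ to invariant sections gives operators
\[
\desc A_b:C^\infty(M_b,\desc{E}^+)\to C^\infty(M_b,\desc{E}^-).
\]

\begin{prop}\label{prop:descent}
The family $\desc A$ is pseudodifferential, of the same order as $A$, and its principal symbol is $\desc\sigma$.
\end{prop}

\begin{proof}
We use the usual local description \cite[Section 5]{AS1}. An operator $L$ is pseudodifferential if and only if its kernel is smooth off the diagonal and, for every cut-off function $\kappa$ in a chart of a trivializing atlas, $e^{-ix\cdot\xi}L(\kappa e^{ix\cdot\xi})$ is a classical symbol. The leading term of this symbol is $\kappa\,\sigma(L)$. We work locally over $B$ and omit $b$, on which all the kernels and symbols below depend smoothly.

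Since $A$ commutes with $\Pi$, we may replace $E^\pm$ by $(E^\pm)^\Gamma=q^*\desc E^\pm$. Let $K$ be the kernel of $A$. For $x\ne x'$, the kernel of $\desc A$ at $(x,x')$ is the integral of $K(z,\cdot)$ over $q^{-1}(x')$, for any $z\in q^{-1}(x)$. It is therefore smooth off the diagonal.

Take a chart $U$ of $M_b$ over which $P=U\times G$ and $\desc E^\pm$ are trivial. Invariant sections over $U\times G$ are then the vector valued functions of $x\in U$ alone. Let $y$ be coordinates on $G$ centred at the identity, let $\psi$ be a cut-off function in this chart equal to $1$ near the identity, and let $\kappa\in C_c^\infty(U)$. The function
\[
a(x,y,\xi,\eta)=e^{-i(x\cdot\xi+y\cdot\eta)}A\big(\kappa\psi\,e^{i(x\cdot\xi+y\cdot\eta)}\big)
\]
is a classical symbol with leading term $\kappa\psi\,\sigma(A)$. Writing $1=\psi+(1-\psi)$ on $G$ and evaluating at the identity, we get
\[
e^{-ix\cdot\xi}\desc A(\kappa e^{ix\cdot\xi})=a(x,0,\xi,0)+\int_Ue^{i(x'-x)\cdot\xi}\,k(x,x')\,dx',
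\]
where
\[
k(x,x')=\kappa(x')\int_GK(x,1;x',g)\,(1-\psi(g))\,dg.
\]
The function $k$ has compact support in $x'$, and it is smooth because $1-\psi$ vanishes near $g=1$. So the integral over $U$ is a symbol of order $-\infty$. The term $a(x,0,\xi,0)$ is a classical symbol with leading term $\kappa(x)\,\sigma(A)(x,0,\xi,0)$. This is $\kappa\,\desc\sigma$, since $T_G(P|B)$ is given by $\eta=0$.
\end{proof}

The family $A$ is \emph{$\tG$-transversally elliptic} if $\sigma$ is invertible off the zero section. It then defines a class in $K_{\tG}(T_G(P|B))$, also written $\sigma$. Every class arises from such a family of order $0$: represent it by a homogeneous symbol, extend this symbol to all covectors along the fibres, quantize, and average over $\tG$.

Let $A$ be transversally elliptic and let $V$ be a representation of $\tG$. By Proposition \ref{prop:descent}, $\desc{A\otimes1_V}$ is an \emph{elliptic} family on $M\to B$, with symbol $\desc{\sigma\otimes1_V}$. Its index bundle depends only on $V$ and on the class $\sigma$.

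\begin{defi}[\cite{B1,B2}]\label{def:index}
The multiplicity of $V\in\Irr(\tG)$ is
\[
m_\sigma(V)=\Ind\big(\desc{A\otimes1_{V^*}}\big)\in K(B),
\]
and the distributional index of $\sigma$ is the series
\[
\Ind^{P|B}_{-\infty}(\sigma)=\sum_{V\in\Irr(\tG)}\Ch(m_\sigma(V))\,\chi_V.
\]
\end{defi}

Thus $m_\sigma(V)$ is the index bundle of the Fredholm family induced by $A$ on the spaces $\Hom_{\tG}(V,L^2(P_b,E^\pm))$. In \cite{B1,B2,B} the multiplicities are written as classes of Kasparov modules of invariant sections. This comes to the same thing, since the isomorphism $KK(\mathbb C,C(B))\cong K(B)$ takes a Fredholm family to its index bundle. For the moment the series is formal; its convergence is part of Theorem \ref{thm:main}.

\begin{rem}
Let us compare conventions with the arXiv version of \cite{B}.
\begin{enumerate}
\item We attach $\chi_V$ to the invariants of $V^*\otimes L^2$, so that for $B$ a point the index is Atiyah's character of $\ker A-\operatorname{coker}A$. Using $V\otimes L^2$, as written in \cite{B}, would compose the index with $g\mapsto g^{-1}$. Our choice, and the mass $|\Gamma|$ of $dg$, are the ones the index formula requires. Indeed, if $G$ is trivial and $M$ is a point, it states that the index of a representation $W$ of $\Gamma$ is $\sum_\gamma\chi_W(\gamma)\delta_\gamma$.
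\item The constant $(2i\pi)^{-n}$ is that of the theorem as proved in \cite[Section 3]{B}. The constant $(-2i\pi)^{-n}$ in the introduction of \cite{B} corresponds to the orientation $d\xi_1\wedge dx_1\wedge\dots\wedge d\xi_n\wedge dx_n$.
\end{enumerate}
\end{rem}

\section{The transversal index for a finite central extension}\label{sec:main}

\subsection{The twisted Chern character}

Represent a class of $K_{\tG}(T_G(P|B))$ by an equivariant morphism $\sigma:F^+\to F^-$ over $T_G(P|B)$ which is invertible outside a compact set. Let $\nabla$ be an invariant connection adapted to $\sigma$, with moment $\mu$.

\begin{defi}[\cite{P,B}]\label{def:chern}
For $\gamma\in\Gamma$, the twisted Chern character $\Ch_\gamma(\sigma)\in\maH_{dR,c}(T(M|B))$ is the image of the class of the equivariant form
\[
X\longmapsto\Str\big(\gamma\,e^{\nabla^2+\mu(X)}\big)
\]
under the Chern--Weil isomorphism, that is, under the inverse of the pull-back map from $\maH_{dR,c}(T(M|B))$ to the compactly supported $G$-equivariant cohomology of $T_G(P|B)$.
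\end{defi}

By the usual transgression formula, any invariant adapted connection may be used. Outside a compact set, $\sigma$ intertwines the connections and the group actions, hence also the moments. So $\nabla+\mu(\theta)$ is still adapted, and by Lemma \ref{lem:basic}(1) we may take $\nabla$ basic. The form above is then independent of $X$, and by Lemma \ref{lem:basic}(3) it is already a form on $T(M|B)$. Therefore
\begin{equation}\label{eq:chern}
\Ch_\gamma(\sigma)=\big[\Str(\gamma\,e^{\nabla^2})\big]\qquad\text{for $\nabla$ basic and adapted to $\sigma$.}
\end{equation}
One could take \eqref{eq:chern} as the definition; equivariant cohomology plays no further role.

\begin{prop}\label{prop:chern}
For every representation $(V,\rho)$ of $\tG$,
\[
\Ch\big(\desc{\sigma\otimes1_V}\big)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\Ch_\gamma(\sigma)\wedge\chi_V(\gamma e^\Theta)
\quad\text{in }\maH_{dR,c}(T(M|B)).
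\]
\end{prop}

\begin{proof}
Let $\nabla$ be basic and adapted to $\sigma$. Its tensor product with $d+\rho_*(\theta)$ is basic, is adapted to $\sigma\otimes1_V$, and has curvature $\nabla^2\otimes1+1\otimes\rho_*(\Theta)$. By Lemma \ref{lem:basic}(2), its restriction to the image of $\Pi$ is the pull-back of a connection on $\desc{F\otimes V}$, which is adapted to $\desc{\sigma\otimes1_V}$. The Chern form of this connection is
\[
\Str\Big(\Pi\,\big(e^{\nabla^2}\otimes e^{\rho_*(\Theta)}\big)\Big)
=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\Str\big(\gamma\,e^{\nabla^2}\big)\wedge\Tr\big(\rho(\gamma)e^{\rho_*(\Theta)}\big).
\]
We conclude with \eqref{eq:character} and \eqref{eq:chern}.
\end{proof}

\subsection{The index formula}

We first spell out the notation of the theorem. For $\alpha\in\maH_{dR,c}(T(M|B))$, the expression $\int_{T(M|B)|B}\alpha\wedge e^\Theta$ stands for the distribution $f\mapsto\int_{T(M|B)|B}\alpha\wedge\bar f(\Theta)$ on $\g$, and $\exp_*$ is the push-forward by $\exp:\g\to\tG$. Since $\gamma\in\Gamma$ is central, this means that for $\varphi\in C^\infty(\tG)$,
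\begin{equation}\label{eq:meaning}
\Big\langle\exp_*\Big(\int_{T(M|B)|B}\alpha\wedge e^\Theta\Big)\ast\delta_\gamma,\ \varphi\Big\rangle
=\int_{T(M|B)|B}\alpha\wedge\bar\varphi(\gamma e^\Theta).
\end{equation}
The right-hand side is a linear function of a finite jet of $\bar\varphi$ at $\gamma$. So it is an $Ad$-invariant distribution with values in the finite dimensional space $\maH_{dR}(B)$.

\begin{thm}\label{thm:main}
Let $\sigma\in K_{\tG}(T_G(P|B))$. The series $\Ind^{P|B}_{-\infty}(\sigma)$ converges absolutely on every test function, and
\[
\Ind^{P|B}_{-\infty}(\sigma)=\sum_{\gamma\in\Gamma}T_\gamma(\sigma)\ast\delta_\gamma
\quad\text{in }C^{-\infty}(\tG)^{Ad}\otimes\maH^{ev}_{dR}(B),
\]
where
\[
T_\gamma(\sigma)=(2i\pi)^{-n}\exp_*\Big(\int_{T(M|B)|B}\Ch_\gamma(\sigma)\wedge\hat A(T(M|B))^2\wedge e^\Theta\Big).
\]
\end{thm}

\begin{proof}
Put $D=\sum_\gamma T_\gamma(\sigma)\ast\delta_\gamma$ and let $V\in\Irr(\tG)$. Then
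\begin{align*}
\langle D,\chi_V\rangle
&=(2i\pi)^{-n}\int_{T(M|B)|B}\sum_{\gamma\in\Gamma}\Ch_\gamma(\sigma)\wedge\chi_V(\gamma e^\Theta)\wedge\hat A(T(M|B))^2\\
&=|\Gamma|\,(2i\pi)^{-n}\int_{T(M|B)|B}\Ch\big(\desc{\sigma\otimes1_V}\big)\wedge\hat A(T(M|B))^2\\
&=|\Gamma|\,\Ch(m_\sigma(V^*)).
\end{align*}
The first equality is \eqref{eq:meaning}, the second is Proposition \ref{prop:chern}, and the third is Theorem \ref{thm:AS} for the elliptic family $\desc{A\otimes1_V}$. Lemma \ref{lem:fourier} now gives $D=\sum_V\Ch(m_\sigma(V))\chi_V$, with the stated convergence.
\end{proof}

\begin{cor}\label{cor:local}
The distribution $\Ind^{P|B}_{-\infty}(\sigma)$ is supported in $\Gamma$. If $\varphi\in C^\infty(\tG)$ equals $1$ near $\gamma\in\Gamma$ and $0$ near the other points of $\Gamma$, then
\[
\big\langle\Ind^{P|B}_{-\infty}(\sigma),\varphi\big\rangle=(2i\pi)^{-n}\int_{T(M|B)|B}\Ch_\gamma(\sigma)\wedge\hat A(T(M|B))^2.
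\]
\end{cor}

\begin{proof}
For a bi-invariant metric, the balls centred at a point $\gamma'\in\Gamma$ are invariant under conjugation. So if $\varphi$ equals a constant $c$ near $\gamma'$, then so does $\bar\varphi$, and $\bar\varphi(\gamma'e^\Theta)=c$. Both claims follow from Theorem \ref{thm:main} and \eqref{eq:meaning}.
\end{proof}

\begin{ex}
Let $P=S^3\to M=B=S^2$ be the Hopf bundle, let $\zeta:S^1\to S^1$ be $z\mapsto z^N$, and regard $\Theta$ as a form with values in the Lie algebra $i\mathbb R$ of $\tG$. Take $E^+=P\times\mathbb C$, $E^-=0$ and $A=0$. The multiplicity of the character $z^k$ vanishes unless $N$ divides $k$, in which case it is a line bundle with Chern character $1-k\Theta$. The theorem becomes the Poisson summation formula
\[
\sum_{k\in N\mathbb Z}(1-k\Theta)\,\langle z^k,\varphi\rangle=\sum_{\gamma^N=1}\varphi(\gamma e^\Theta).
\]
For $\varphi=z^l$, both sides equal $N(1+l\Theta)$ if $N$ divides $l$, and $0$ otherwise.
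\end{ex}

\section{Families of projective operators}\label{sec:proj}

Let $\mathcal A\to M$ be an Azumaya bundle with fibre $M_N(\mathbb C)$, and let $P$ be its principal $PU(N)$-bundle of trivializations. The symbol of an elliptic family $A$ of projective operators associated with $\mathcal A$ lifts to a class $\tilde\sigma\in K_{SU(N)}(T_{PU(N)}(P|B))$. Following \cite{MMS2}, Baldare \cite[Section 4]{B} defines the analytical index of $A$ as
\[
\Ind_a^{M|B}(A)=\big\langle\Ind^{P|B}_{-\infty}(\tilde\sigma),\varphi\big\rangle,
\]
where $\varphi\in C^\infty(SU(N))$ equals $1$ near the identity and has small support.

\begin{cor}[\cite{B}]
For every elliptic family $A$ of projective operators,
\[
\Ind_a^{M|B}(A)=(2i\pi)^{-n}\int_{T(M|B)|B}\Ch_1(\tilde\sigma)\wedge\hat A(T(M|B))^2.
\]
\end{cor}

\begin{proof}
This is Corollary \ref{cor:local} for $\tG=SU(N)$, $\Gamma=\mathbb Z_N$ and $\gamma=1$.
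\end{proof}

\section{Families of transversally elliptic Dirac operators}\label{sec:dirac}

Suppose that $T(M|B)$ is oriented, of rank $n=2m>0$. Let $P=\maF$ be its bundle of oriented orthonormal frames, with the connection obtained by projecting the Levi-Civita connection of $M$ onto $T(M|B)$. Take $G=SO(2m)$, $\tG=Spin(2m)$ and $\Gamma=\{\pm1\}$. Let $S$ be the spinor module, with $c(v)^2=-|v|^2$, and let $S^\pm$ be the $\pm1$ eigenspaces of $(-i)^mc(e_1)\cdots c(e_{2m})$. Exchanging $S^+$ and $S^-$ would change the sign of the index. On $T_G(\maF|B)=\maF\times\mathbb R^{2m}$, the family of horizontal Dirac operators has the symbol $\sigma(z,v)=ic(v):S^+\to S^-$.

\begin{thm}[\cite{B}]
We have $\Ind^{\maF|B}_{-\infty}(\sigma)=T\ast\delta_1-T\ast\delta_{-1}$, where
\[
T=(2i\pi)^{-m}\exp_*\Big(\int_{M|B}\hat A(T(M|B))\wedge e^\Theta\Big).
\]
In particular, the value of the index on a function equal to $1$ near $1$ and to $0$ near $-1$ is $(2i\pi)^{-m}\int_{M|B}\hat A(T(M|B))$.
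\end{thm}

\begin{proof}
The element $-1$ acts on $S$ by $-1$, and on an irreducible representation $(V,\rho)$ by a sign $\varepsilon$. If $\varepsilon=1$, then $(S\otimes V)^\Gamma=0$ and $m_\sigma(V^*)=0$. If $\varepsilon=-1$, then $\desc{\sigma\otimes1_V}$ is the symbol of the family of Dirac operators on the Clifford module $\maF\times_G(S\otimes V)$, whose twisting curvature is $\rho_*(\Theta)$. For such a family the Atiyah--Singer formula takes the form \cite[Chapter 10]{BGV}
\[
\Ch(m_\sigma(V^*))=(2i\pi)^{-m}\int_{M|B}\hat A(T(M|B))\wedge\Tr\big(e^{\rho_*(\Theta)}\big).
\]
(The book \cite{BGV} uses $e^{-\nabla^2}$ and the grading $i^mc(e_1)\cdots c(e_{2m})$. Each of these two differences contributes a factor $(-1)^m$, so the constant is unchanged.) In both cases,
\[
2\Ch(m_\sigma(V^*))=(1-\varepsilon)\langle T,\chi_V\rangle=\langle T\ast\delta_1-T\ast\delta_{-1},\chi_V\rangle,
\]
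and Lemma \ref{lem:fourier} gives the formula. The last assertion follows as in Corollary \ref{cor:local}.
\end{proof}

\end{document}
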